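# A short proof that the theory of skiplists of arbitrary height is decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sánchez and Sánchez introduced TSL, a theory of skiplists of unbounded size and height. Their main theorem is that quantifier-free satisfiability in TSL is decidable. We give a short proof that uses no other decision procedure. A single projection shrinks any model of a formula of length n to O(n²) addresses and O(n) levels in use, without changing the truth value of any atom of the formula. It also follows that the problem is NP-complete.

## 1. Introduction

**Previous work.** Ranise and Zarba [4] showed that a quantifier-free theory of singly linked lists is NP-complete. Sánchez and Sánchez proved decidability for the theories TSL_K of skiplists of fixed height K [3], and then for the theory TSL of arbitrary height [1, 2].

Their reduction is the only proof for TSL that we know of. We compare with the text of [1], which has five stages:

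1. Rewrite the formula into normalized literals, and "sanitize" it with extra level variables.
2. Guess the order of the level variables, and split off a Presburger formula.
3. Justify the split by deleting levels from a model and then reinserting copies of levels.
4. Translate the remaining formula into TSL_K, with a model construction in each direction.
5. Invoke the decidability of TSL_K from [3], which is where unbounded list length is dealt with.

**What is new.** We replace all five stages, including the appeal to [3], by one construction and two lemmas. We prove the following for the whole language, with arbitrary Boolean structure and equality at every sort. Height is defined at the end of Section 2.

> **Theorem.** Let φ be a quantifier-free TSL formula, and let n be its number of symbols plus 5. If φ is satisfiable, then it has a model with at most 4n² addresses, at most 5n³ data values, at most 5n³ keys, and height at most 3n. Consequently, quantifier-free satisfiability in TSL is decidable, and in fact NP-complete.

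Decidability is the main theorem of [1] (Theorem 2 there). The bounds and NP-completeness are by-products that are not stated in [1]. Our contribution is the proof, and we do not propose the resulting algorithm as a practical replacement for theirs.

Three observations make the proof short.

- If we keep the value of every level subterm, renumbering the kept levels preserves zero, successor and order. So no level has to be reinserted, and no arithmetic solver is needed.
- Deleting levels and addresses together commutes with the evaluation of every subterm, and a false atom stays false if five suitable witnesses are kept. So no normal form is needed.
- The resulting model is a finite table on which φ can be evaluated. So neither TSL_K nor a combination theorem is needed.

**Credit.** Redirecting pointers past deleted nodes, filtering paths, and keeping witnesses for negative literals are familiar from small-model arguments for lists and fixed-height skiplists [3, 4, 5]. Discarding unmentioned levels is the idea of the gap reduction in [1], and is akin to the index sets used for arrays in [6]. We use no result from these papers.

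## 2. The theory

We restate the definition in [1, Figs. 3 and 4]. That text leaves a few conventions ambiguous, and Section 4 explains how they are handled.

A structure is determined by:

- a set of *addresses*, with a distinguished element null;
- a nonempty set of *data values*;
- a set of *keys*, linearly ordered by ⪯, with least element −∞ and greatest element +∞;
- a distinguished cell, error, all of whose pointers are null.

The remaining sorts are built from these.

- A *level* is a natural number.
- An *array* is any map from levels to addresses.
- A *cell* is a quadruple (data, key, arr, max) consisting of a data value, a key, an array and a level. Its *pointers* are the entries of arr.
- A *memory* is any map from addresses to cells.
- A *set* is a set of addresses.
- A *path* is a finite word of pairwise distinct addresses.

An *interpretation* is a structure together with values for the variables. The following symbols have their usual meanings:

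- the constants 0, null, error, −∞, +∞, and the successor s on levels;
- array read A[l] and array write A{l←a};
- the cell constructor mkcell and the four selectors;
- memory read rd(m,a) = m(a) and memory write upd(m,a,c);
- the set operations ∅, {a}, ∪, ∩, ∖;
- the empty path ε, the one-letter path [a], reversal rev, and path2set(p), the set of letters of p;
- equality at every sort, and the predicates <, ⪯, ∈, ⊆.

The *walk* from a at level l in memory m is the infinite word

  W(m,a,l) = a₀a₁a₂…, where a₀ = a and aₜ₊₁ = m(aₜ).arr(l).

There are two more functions.

- addr2set(m,a,l) is the set of letters of W(m,a,l).
- getp(m,a,b,l) is the prefix of W(m,a,l) strictly before the first b, or ε if b does not occur. It is a path, because a walk meets no new address after its first repetition.

There are four more predicates.

- append(p₁,p₂,p₃) holds if p₁p₂ = p₃ as words.
- reach(m,a,b,l,p) holds if the word pb is a prefix of W(m,a,l).
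- ordList(m,p) holds if the keys m(x).key are nondecreasing as x runs along p.
- skiplist(m,r,l,a,b) holds if the following five clauses do, where V(i) = path2set(getp(m,a,b,i)):
  - (S1) ordList(m, getp(m,a,b,0));
  - (S2) r = addr2set(m,a,0);
  - (S3) m(x).max ≤ l for all x ∈ r;
  - (S4) m(b).arr(i) = null for all i ≤ l;
  - (S5) V(i+1) ⊆ V(i) for all i < l.

A value has *height at most H* if every level in it is at most H and every array in it is null at all positions ≥ H. This includes the levels and arrays inside cells and memories. An interpretation of φ has height at most H if error and the values of the variables of φ do.

## 3. The proof

Fix a model M of φ. It may be infinite, and its memories need not contain skiplists.

Call a value *named* if it is the value in M of a subterm of φ or of one of the five constants 0, null, error, −∞, +∞. The four fields of a named cell also count as named. Each subterm or constant contributes at most one value of each sort, so there are at most n named values of each sort.

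### 3.1 The projection

Let X be a finite set of addresses and L a finite set of levels. Call the pair (X, L) *admissible* if

- X contains all named addresses and L contains all named levels, and
- A(λ) ∈ X for every named array A and every λ ∈ L.

The second condition concerns named arrays only. We do not require X to be closed under following pointers.

Given an admissible pair, list L as 0 = λ₀ < λ₁ < … < λₕ₋₁. Define the *projection* v′ of a value v as follows.

- **Addresses in X, data values and keys** are unchanged.
- **Levels.** i′ is the number of elements of L smaller than i. Thus (λⱼ)′ = j.
- **Sets.** r′ = r ∩ X.
- **Words**, including paths and walks. w′ is w with all letters outside X deleted.
- **Named arrays.** A′(j) = A(λⱼ) for j < h, and A′(j) = null for j ≥ h.
- **Named cells.** (e,k,A,i)′ = (e,k,A′,i′).
- **Named memories.** If x ∈ X and m(x) = (e,k,A,i), then m′(x) = (e,k,B,i′). For j < h, B(j) is the first address of X that the walk W(m,x,λⱼ) visits after at least one step, or x itself if there is none. For j ≥ h, B(j) = null.

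The self-loop in the last clause ensures that no address becomes newly reachable, as null might if it were used instead.

Let M′ be the following interpretation. Its address set is X. Its data values and keys are those that are named or that occur in a cell m(x) with m named and x ∈ X. The order on keys, null and ±∞ are inherited from M. The constant error and the variables of φ receive the projections of their values in M. The remaining sorts and symbols are as in Section 2. In particular, the level sort is still all of ℕ, so M′ is a TSL interpretation.

We record four facts. In them, m is a named memory, a, b, x ∈ X, and l ∈ L.

**(1) Levels.** For every level i, we have i ≤ l if and only if i′ ≤ l′. Also (l+1)′ = l′+1.

Indeed, projection is monotone, and if i > l then i′ counts l while l′ does not. The only element counted by (l+1)′ and not by l′ is l.

**(2) Pointers into X survive.** If m(x).arr(l) ∈ X, then m′(x).arr(l′) = m(x).arr(l). In particular, if the cell m(x) is named, then m′(x) = m(x)′.

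The first statement is immediate from the definition of m′. The second follows from it by admissibility.

**(3) Walks are filtered.** The walk W(m′,a,l′) is the word W(m,a,l)′, continued, if that word is finite, by repeating its last letter forever.

Indeed, the suffix of a walk starting at an occurrence of x is the walk from x. So in m′, at level l′, each letter of W(m,a,l)′ points to the next letter, and a last letter points to itself.

**(4) Reachable sets and paths are filtered.**

  addr2set(m′,a,l′) = addr2set(m,a,l)′ and getp(m′,a,b,l′) = getp(m,a,b,l)′.

This follows from (3), since b is not deleted and repeating a last letter creates no new first occurrence.

### 3.2 Terms

**Lemma 1.** *For every admissible pair, a subterm of φ with value v in M has value v′ in M′.*

*Proof.* We use induction on the subterm. Variables and constants are immediate. In the induction step, the arguments and the result are all named.

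- The set and path operations commute with deleting the addresses outside X.
- Successor is covered by (1), rd by (2), and addr2set and getp by (4).
- The constructor and selectors commute with projection, because cells are projected field by field.
- An array read or write takes place at a named level λⱼ. It becomes the same read or write at position j.
- Suppose m₂ = upd(m₁,a,c). Then m₂′(a) = c′ by (2). For any other x ∈ X, the cell m′(x) is defined using only m(x) and cells at addresses outside X. Since a ∈ X, the memories m₁ and m₂ agree on all of these. Hence m₂′ = upd(m₁′,a,c′). ∎

### 3.3 Atoms

**Lemma 2.** *An atom of φ that is true in M is true in M′, for every admissible pair. For an atom of φ that is false in M, there are at most three addresses and at most two levels, its* witnesses, *such that the atom is false in M′ for every admissible pair containing them.*

*Proof.* By Lemma 1, the arguments of the atom in M′ are the projections of its arguments in M. Below, "keep" means "choose as a witness". Each choice depends only on M and the atom.

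**(a) Equality of addresses, data values, keys or levels, and the predicates <, ⪯, ∈.** The truth value is unchanged, by (1) and because named addresses lie in X. No witness is needed.

**(b) Equality and inclusion of sets.** A true instance survives intersection with X. For a false one, keep an address at which it fails.

**(c) Equality of paths, and append.** Both assert an equality u = v of finite words. Deleting letters commutes with concatenation, so a true instance stays true. If u ≠ v, let w be their longest common prefix. Keep the letters, at most two, that immediately follow w in u and in v. Then u′ and v′ both begin with w′ and continue differently.

**(d) reach(m,a,b,l,p).** Let W = W(m,a,l). If pb is a prefix of W, then p′b is a prefix of W′, and hence of the new walk by (3). Otherwise, pb begins with wy and W begins with wz, for some word w and addresses y ≠ z. Keep y and z. Then p′b begins with w′y, while the new walk begins with w′z.

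**(e) Equality of arrays, cells or memories.** Equal values have equal projections. For unequal values we choose witnesses as follows.

- Unequal arrays differ at some level. Keep that level.
- Unequal cells differ in some field. If it is data or key, keep nothing. If it is max, keep both values. If it is arr, keep a level at which the arrays differ, and the two addresses stored there.
- Unequal memories have unequal cells at some address x. Keep x and the witnesses just listed for those two cells.

The chosen difference survives projection, by (1) and (2).

**(f) ordList(m,p).** Keys at addresses in X are unchanged, and a subsequence of a nondecreasing sequence is nondecreasing. For a false instance, keep two adjacent letters of p whose keys are out of order.

**(g) skiplist(m,r,l,a,b).** We show that each true clause stays true, and give witnesses for each false clause. A false atom needs the witnesses of only one false clause. Since l ∈ L, the levels j ≤ l′ are exactly the indices j with λⱼ ≤ l.

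- (S1) and (S2). By (4), the arguments in (f) and (b) apply.
- (S3). For x ∈ r ∩ X, fact (1) shows that m(x).max ≤ l if and only if m′(x).max ≤ l′. So a true clause stays true. For a false one, keep an offending x.
- (S4). A true clause stays true by (2), since null ∈ X. If it fails at i ≤ l, keep i and the address m(b).arr(i). By (2) it then fails at i′ ≤ l′.
- (S5). By (4), the set that plays the role of V(j) in M′ is V(λⱼ) ∩ X, for j ≤ l′. If the clause is true, transitivity of inclusion gives V(λⱼ₊₁) ⊆ V(λⱼ) for all j < l′, and we intersect with X. If it fails at i < l, keep the levels i and i+1 and an address in V(i+1) ∖ V(i). By (1) we have (i+1)′ = i′+1 ≤ l′, so the clause fails at i′ in M′. ∎

### 3.4 Proof of the theorem

**The small model.** Choose witnesses for each atom of φ that is false in M. There are at most n atoms.

Let L consist of the named levels and the witness levels, so |L| ≤ 3n. Then let X consist of the named addresses, the witness addresses, and all A(λ) with A a named array and λ ∈ L. Thus

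  |X| ≤ n + 3n + n·3n ≤ 4n².

The pair (X, L) is admissible. By Lemma 2, every atom of φ has the same truth value in M′ as in M, so M′ satisfies φ. The height of M′ is at most |L| ≤ 3n. It has at most n + n|X| ≤ 5n³ data values, and the same bound holds for keys.

**The algorithm.** Up to renaming, an interpretation within these bounds is given by a table of size polynomial in n. The table lists the addresses, the data values, the ordered keys, and the values of the constants and of the variables of φ. Each array is given by its first 3n entries, the rest being null. Conversely, every such table in which error has only null pointers describes a TSL interpretation.

The formula can be evaluated on a table in polynomial time:

- Each function symbol raises height by at most one, so all subterm values have height at most 4n. They can therefore be stored and compared as tables.
- Evaluating addr2set, getp or reach needs only the first 4n²+1 letters of a walk.
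- The quantifiers in (S3)–(S5) range over at most 4n² addresses or 4n+1 levels.

So φ is satisfiable if and only if it evaluates to true on one of finitely many tables. Trying them all decides satisfiability, and guessing one places the problem in NP. For NP-hardness, replace the variables of a propositional formula by atoms xᵢ = null, with distinct address variables xᵢ. ∎

## 4. Conventions in the original definition

This section is not part of the proof. It checks that the theorem covers TSL as presented in [1].

**The cell at null.** Figure 4 of [1] admits all maps as memories, but also asks that m(null) = error. We allowed all maps, and the restriction can be expressed in the formula. Conjoin rd(m,null) = error for every memory variable m. If writes to null are to be ignored, also replace each upd(m,a,c) by upd(upd(m,a,c),null,error). If writes that break the restriction are to be excluded instead, conjoin the equation for every memory subterm. These translations have polynomial size.

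**getp and reach.** Figure 4 defines getp as the path satisfying reach. A cyclic walk can give two such paths, and we take the shorter. The text of [1] also reads reach(m,a,b,l,p) as b ∈ addr2set(m,a,l) ∧ p = getp(m,a,b,l). That is a quantifier-free formula, so this reading is covered too.

**The skiplist predicate.** We use the five-argument predicate of Figures 3 and 4, reading the stray symbol l_max in Figure 4 as l. Elsewhere, [1] uses r = V(0) in place of (S2). By (4), our proof applies to that version word for word.

**Numerals and reversal.** A level constant q abbreviates the term s(…s(0)…) with q successors. The size bounds and membership in NP refer to this notation, which is the one in the signature. Decidability does not depend on how numerals are written. We included rev because it occurs among the normalized literals of [1].

**Cardinalities.** The small model has finitely many addresses, so allowing only finite sets changes nothing. If infinitely many addresses are required, add fresh addresses to the small model and store error at them in every memory variable. No term or walk of the formula reaches them, so no atom changes its truth value. Unused data values can be added freely.

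**The max field.** The translation into TSL_K printed in [1] discards this field. It therefore sends the unsatisfiable formula

  c = mkcell(e,k,A,l₁) ∧ c = mkcell(e,k,A,l₂) ∧ l₁ < l₂

to a satisfiable one, so Lemma 5 of [1] needs a repair as stated. Our projection retains the field, and fact (1) preserves the comparisons that involve it.
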